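\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\e}{\mathrm{e}}
\newcommand{\vr}{\mathrm{v}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\emb}{\mathrm{emb}}
\newcommand{\Hc}{\mathcal{H}}

\title{A short proof of supersaturation under edge-gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H{o}s and Simonovits conjectured in 1984 that a graph whose size exceeds the Tur\'an number of a bipartite graph $H$ by a large constant factor has, up to a constant, at least as many copies of $H$ as a random graph of the same density. Jin, Longbrake and Yepremyan proved that supersaturation of this kind above $Cn^{1+\alpha}$ edges passes from two graphs to the family obtained by gluing them along an edge.

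We prove their theorem using only a random coloring of the vertices and linearity of expectation. The proof is a counting version of an argument of Kupavskii, Polyanskii, Tomon and Zakharov. It applies to any number of graphs and to any threshold function.
\end{abstract}

\section{Introduction}

For a graph $H$, the \emph{Tur\'an number} $\ex(n,H)$ is the largest size of an $H$-free graph on $n$ vertices. Its order of magnitude is unknown for most bipartite $H$, so it is useful to have operations that build new graphs from old ones and keep this number under control.

One such operation is edge-gluing. Take vertex-disjoint graphs $H_1,H_2$ and edges $e_i\in E(H_i)$. We can identify $e_1$ with $e_2$ in two ways, according to how their ends are matched, and we call the two resulting graphs the \emph{gluings} of $H_1$ and $H_2$ along $e_1$ and $e_2$. Kupavskii, Polyanskii, Tomon and Zakharov~\cite{KPTZ} studied this operation for hypergraphs. As observed in~\cite{JLY}, their argument gives the following.

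\begin{theorem}[implicit in Lemma 4.1 of \cite{KPTZ}]\label{thm:kptz}
If $\ex(n,H_i)=O(n^{1+\alpha})$ for $i=1,2$, then an $n$-vertex graph containing neither gluing of $H_1$ and $H_2$ along $e_1$ and $e_2$ has $O(n^{1+\alpha})$ edges.
\end{theorem}

For vertices in place of edges, Dong, Gao and Liu~\cite{DGL} showed that gluing two copies of a connected bipartite graph at vertices from the same side changes its Tur\'an number by at most a constant factor.

Supersaturation asks for many copies rather than one. The guiding statement is due to Erd\H{o}s and Simonovits.

\begin{conjecture}[Conjecture 2 in \cite{ES}]\label{conj:es}
Each bipartite graph $H$ has constants $C,\beta>0$ such that every graph with $n$ vertices and $pn^2\ge C\,\ex(n,H)$ edges contains at least $\beta p^{\e(H)}n^{\vr(H)}$ copies of $H$.
\end{conjecture}

They also proposed a weaker form, in which $\ex(n,H)$ is replaced by $n^{1+\alpha}$ for some $\alpha<1$. Following~\cite{JLY}, a graph that satisfies this form with a given exponent $\alpha$ is called \emph{$\alpha$-supersaturated}. Both forms are closely related to Sidorenko's conjecture~\cite{Sid} on homomorphism counts, to which a counterexample has recently been announced~\cite{OAI}. Here we are concerned with the class of graphs for which such bounds do hold. Li and Szegedy~\cite{LS} proved that edge-gluing preserves Sidorenko's inequality, and the main theorem of Jin, Longbrake and Yepremyan is an analogue for supersaturation.

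\begin{theorem}[Theorem 1.7 in \cite{JLY}]\label{thm:main}
Let $0\le\alpha<1$, let $H_1,H_2$ be $\alpha$-supersaturated, and let $e_i\in E(H_i)$. There are $C,\beta>0$ such that every graph with $n$ vertices and $pn^2\ge Cn^{1+\alpha}$ edges contains at least
\[
\beta\, p^{\e(H_1)+\e(H_2)-1}\,n^{\vr(H_1)+\vr(H_2)-2}
\]
copies of one of the two gluings of $H_1$ and $H_2$ along $e_1$ and $e_2$.
\end{theorem}

The difficulty is that copies of $H_1$ and $H_2$ through a common edge may overlap elsewhere. In~\cite{JLY} this is handled by a cleaning lemma, which builds, one copy at a time, a family in which no edge and no edge--vertex pair is used too often. Its proof involves random sampling, deletion, convexity and a probabilistic lower bound for Tur\'an numbers. The families for $H_1$ and $H_2$ are then pruned, and disjoint copies are selected greedily.

We give a short, self-contained proof of Theorem~\ref{thm:main} that needs no balanced family. We color the host graph at random and look for $H_i$ in color $i$, apart from the shared edge. Disjointness is then automatic, and it remains only to show that most edges lie in many copies of each color.

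The method comes from~\cite{KPTZ}. Random colors are used there to keep glued pieces disjoint, and the edges that fail to extend into a random set are counted by applying an extremal bound to the graph they form inside that set (see Lemmas 3.1 and 4.1 there). A random partition is also used in~\cite{DGL}. Our observation is that this argument still works when an edge is said to fail if it has too few extensions, and that the right number of copies then follows at once.

The proof uses the hypothesis only at the given value of $n$, so the threshold need not be a power of $n$. This gives the following consequence, which is derived in~\cite{JLY} when $\ex(n,H_1)=\Theta(n^{1+\alpha})$ and $\ex(n,H_2)=O(n^{1+\alpha})$.

\begin{corollary}\label{cor:es}
Let $H_1,H_2$ be bipartite graphs without isolated vertices that satisfy Conjecture~\ref{conj:es}. If both gluings along $e_1$ and $e_2$ are isomorphic to $H$, then $H$ satisfies Conjecture~\ref{conj:es}.
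\end{corollary}

The paper~\cite{JLY} also contains a separate theorem on gluing along forests, which we do not treat.

\section{Notation and Preliminary results}

We write $\vr(G)$ and $\e(G)$ for the numbers of vertices and edges of $G$. An \emph{embedding} of $H$ in $G$ is an injection $V(H)\to V(G)$ that maps edges to edges, and $\emb(H,G)$ is the number of embeddings. This is $|\mathrm{Aut}(H)|$ times the number of unlabeled copies, so counting embeddings instead of copies affects only the constants $\beta$.

\begin{definition}
Let $g$ be a nonnegative function and let $\beta>0$. A graph $H$ is \emph{$(g,\beta)$-supersaturated} if $\emb(H,G)\ge\beta p^{\e(H)}n^{\vr(H)}$ for every graph $G$ with $n$ vertices and $pn^2\ge g(n)$ edges.
\end{definition}

Thus $H$ is $\alpha$-supersaturated exactly when it is $(Cn^{1+\alpha},\beta)$-supersaturated for some $C,\beta>0$. We need one lemma.

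\begin{lemma}\label{lem:poor}
Let $H$ be a $(g,\beta)$-supersaturated graph without isolated vertices, and let $f\in E(H)$. Let $G$ be an $n$-vertex graph, let $q>0$ satisfy $qn^2\ge g(n)$, and put
\[
T=\beta q^{\e(H)-1}n^{\vr(H)-2}.
\]
Let $U\subseteq V(G)$ contain each vertex independently with probability $1/t$. Call an edge $xy$ of $G$ \emph{poor} if fewer than $T$ embeddings of $H$ in $G$ map $f$ onto $\{x,y\}$ and all other vertices into $U$. Then the expected number of poor edges is at most $t^2qn^2$.
\end{lemma}

\begin{proof}
Let $B$ be the graph on $V(G)$ whose edges are the poor edges with both ends in $U$. We claim that $\e(B)<qn^2$ for every $U$. Indeed, if $\e(B)=rn^2$ with $r\ge q$, then supersaturation gives
\[
\emb(H,B)\ge\beta r^{\e(H)}n^{\vr(H)}\ge T\cdot rn^2=T\,\e(B).
\]
But every embedding of $H$ in $B$ maps $f$ onto one of the $\e(B)>0$ poor edges of $B$, and its image lies in $U$ because $H$ has no isolated vertices. Hence $\emb(H,B)<T\,\e(B)$, a contradiction.

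An embedding that maps $f$ onto $\{x,y\}$ sends no other vertex to $x$ or $y$. So whether $xy$ is poor depends only on $U\setminus\{x,y\}$, and is independent of the event $x,y\in U$. Therefore
\[
\sum_{xy\in E(G)}\mathbb{P}(xy\text{ is poor})
=t^2\sum_{xy\in E(G)}\mathbb{P}\bigl(xy\in E(B)\bigr)
=t^2\,\mathbb{E}[\e(B)]\le t^2qn^2.\qedhere
\]
\end{proof}

\section{Proofs of Main Results}

It costs nothing extra to glue $t$ graphs at once. Given vertex-disjoint graphs $H_1,\dots,H_t$ and edges $e_i\in E(H_i)$, let $\Hc$ be the list of the $2^{t-1}$ gluings obtained by identifying $e_1,\dots,e_t$. Different identifications are listed separately even if they give isomorphic graphs. Every gluing has $h$ vertices and $k$ edges, where
\[
h=2+\sum_{i=1}^t\bigl(\vr(H_i)-2\bigr),\qquad k=1+\sum_{i=1}^t\bigl(\e(H_i)-1\bigr).
\]

\begin{theorem}\label{thm:general}
Suppose that each $H_i$ is $(g,\beta_i)$-supersaturated and has no isolated vertices. Then every graph $G$ with $n$ vertices and $pn^2\ge 2t^3g(n)$ edges satisfies
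\[
\sum_{H\in\Hc}\emb(H,G)\ \ge\ \frac{\beta_1\cdots\beta_t}{2\,(2t^3)^{k-1}}\;p^kn^h.
\]
\end{theorem}

\begin{proof}
We may assume $p>0$. Put $q=p/(2t^3)$ and $T_i=\beta_iq^{\e(H_i)-1}n^{\vr(H_i)-2}$. Color the vertices of $G$ independently and uniformly with the colors $1,\dots,t$. For each $i$, apply Lemma~\ref{lem:poor} to $H_i$ and $e_i$, taking $U$ to be the $i$th color class. The expected number of edges that are poor for some $i$ is at most $t\cdot t^2qn^2=pn^2/2$. So we can fix a coloring in which at least $pn^2/2$ edges are poor for no $i$.

Let $xy$ be such an edge. For each $i$, choose an embedding $\varphi_i$ of $H_i$ that maps $e_i$ onto $\{x,y\}$ and all other vertices to vertices of color $i$. There are at least $T_i$ choices. Outside $\{x,y\}$, the images of $\varphi_1,\dots,\varphi_t$ have different colors and so are disjoint. These maps therefore combine into an embedding of a member of $\Hc$, namely the one that identifies those ends of $e_1,\dots,e_t$ that have the same image. The combined embedding determines $xy$ and every $\varphi_i$, so nothing is counted twice. Thus
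\[
\sum_{H\in\Hc}\emb(H,G)\ \ge\ \frac{pn^2}{2}\,T_1\cdots T_t
=\frac{\beta_1\cdots\beta_t}{2\,(2t^3)^{k-1}}\;p^kn^h.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $C_0,\beta_1,\beta_2>0$ so that each $H_i$ is $(C_0n^{1+\alpha},\beta_i)$-supersaturated. If there are no isolated vertices, apply Theorem~\ref{thm:general} with $t=2$. One of the two gluings accounts for at least half of the sum, so the theorem holds for embeddings with $C=16C_0$ and $\beta=\beta_1\beta_2/(4\cdot16^{k-1})$.

Isolated vertices change only the constants. If a graph $H$ has $j$ of them and $H^\circ$ is the result of deleting them, then
\[
(n/2)^j\,\emb(H^\circ,G)\le\emb(H,G)\le n^j\,\emb(H^\circ,G),
\]
where the upper bound always holds and the lower bound holds for $n\ge2\vr(H)$. By the upper bound, $H_1^\circ$ and $H_2^\circ$ are $\alpha$-supersaturated, so the theorem holds for their gluings. The lower bound transfers it to the gluings of $H_1$ and $H_2$ when $n\ge 2h$. Taking $C\ge2h$ ensures this, since $n^2\ge pn^2\ge Cn$.
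\end{proof}

The same deduction for general $t$, with $\alpha=\max_i\alpha_i$, gives the version for $t$ graphs $H_i$ that are $\alpha_i$-supersaturated \cite[Theorem 3.4]{JLY}.

\begin{proof}[Proof of Corollary~\ref{cor:es}]
Since $H_i\subseteq H$, we have $\ex(n,H_i)\le\ex(n,H)$. Hence there are $C_0,\beta_1,\beta_2>0$ such that each $H_i$ is $(g,\beta_i)$-supersaturated for $g(n)=C_0\,\ex(n,H)$. Apply Theorem~\ref{thm:general} with $t=2$. The sum on its left-hand side equals $2\,\emb(H,G)$, so $H$ satisfies Conjecture~\ref{conj:es} with $C=16C_0$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{DGL}
Z.~Dong, J.~Gao and H.~Liu.
Bipartite Tur\'an problems via graph gluing.
arXiv:2501.12953, 2025.

\bibitem{ES}
P.~Erd\H{o}s and M.~Simonovits.
Cube-supersaturated graphs and related problems.
In \emph{Progress in Graph Theory (Waterloo, Ont., 1982)}, pages 203--218. Academic Press, 1984.

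\bibitem{JLY}
Z.~Jin, S.~Longbrake and L.~Yepremyan.
Supersaturation via edge-gluing.
arXiv:2507.16804. Statements and numbering refer to the version of July 2025.

\bibitem{KPTZ}
A.~Kupavskii, A.~Polyanskii, I.~Tomon and D.~Zakharov.
The extremal number of surfaces.
\emph{Int. Math. Res. Not. IMRN}, 2022. arXiv:2010.07191.

\bibitem{LS}
J.~L.~X.~Li and B.~Szegedy.
On the logarithmic calculus and Sidorenko's conjecture.
arXiv:1107.1153, 2011.

\bibitem{OAI}
OpenAI.
A counterexample to Sidorenko's conjecture.
Preprint, September 2026. \url{https://github.com/openai/math}.

\bibitem{Sid}
A.~Sidorenko.
A correlation inequality for bipartite graphs.
\emph{Graphs Combin.}, 9(2):201--204, 1993.

\end{thebibliography}

\end{document}
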